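# Exact counting and limits of predictability for oscillatory finite-time singularities in Finance, Population and Rupture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn the scaling laws of the Sornette–Ide oscillator into an exact counting rule and extend them to random forcing. Without noise, the number of turns before the singularity is the integer part of a conserved phase, whose expansion has a vanishing remainder. This fixes the direction of the singularity. With small noise, predictability is lost at two distinct thresholds, first for the direction and then for the critical time. We obtain both crossover laws and a universal distribution for the final state. For the exponents at which the oscillations continue up to the critical time, we find their asymptotic waveform and prove that it survives noise of any strength.

---

Finite-time singularities produced by positive feedback are used to describe speculative bubbles, super-exponential population growth and material failure. They are often preceded by accelerating oscillations, which have attracted attention as possible precursors [1].

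Sornette and Ide [2,3] traced such oscillations to a competition between nonlinear feedback and a nonlinear restoring force. Adiabatic arguments, checked numerically, gave them power laws for the number, size and duration of the turns. The same equation has been studied rigorously. Souplet [4] classified its blow-up rates. Balabane, Jazar and Souplet [5] found log-periodic blow-up on a critical line of exponents. Haraux [6] obtained sharp orders of decay for the time-reversed equation.

Orders of magnitude cannot tell a bubble from a crash, because the outcome depends on the parity of a large number of turns. Nor do they tell what survives noise. Simulations with noise acting on the price [7,8] show singularities at irregular times, with only the last oscillations reproducible. The analytical treatments of noisy singularities known to us, such as [9,10], concern models without oscillations.

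Here, we answer both questions for

$$dx=v\,dt, \tag{1}$$

$$dv=\left(v|v|^{m-1}-\gamma x|x|^{n-1}\right)dt+\epsilon\,dW, \tag{2}$$

where $n,m>1$, $\gamma>0$, $\epsilon\ge0$ and $W$ is a Brownian motion. The critical time $t_c$ is the time at which the solution explodes. The behavior depends on the sign of

$$\alpha=m-\frac{2n}{n+1}.$$

The range $\alpha>0$ contains the range $m>2$ analyzed in [2]. There we prove the counting rule (12)–(14) and the laws (19)–(23) for small noise. For $\alpha\le0$ we prove the waveforms (26) and (27). To our knowledge these results are new, except for the exponents of the noiseless laws and the case $\epsilon=0$ of (27), which is due to [5].

Our tools are higher-order and stochastic averaging [11,12] and standard martingale theory [13]. The idea that a rapidly accumulated phase randomizes a final outcome is classical in coin tossing [14] and in separatrix crossing [15]. The three interpretations below come from [2], and we only add the meaning of the noise.

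**Stock market price dynamics:** $x$ is the logarithm of the price divided by the fundamental value. Trend followers supply the feedback, and value investors supply the reversal. The noise represents orders that follow neither strategy. The outcomes $v\to+\infty$ and $v\to-\infty$ are a runaway bubble and a crash.

**Population dynamics:** $x$ is the logarithm of the population divided by the carrying capacity, and $v$ is the growth rate. The noise represents external shocks to this rate.

**Rupture of materials with competing damage and healing:** $x$ is the creep strain and $v$ is the stress. The noise is a random part of the loading rate, and $t_c$ is the lifetime of the sample.

**Analysis of the dynamical system (1,2) in amplitude and angle:** Put

$$q=\frac2{n+1},\quad \nu=1-q,\quad D=1+q,\quad p=m+1,\quad r=\sqrt{v^2+q\gamma|x|^{n+1}},$$

so that $\alpha=m-1-\nu$. With the reversal term alone, $r$ is conserved and half a period lasts $1/(\omega r^\nu)$, where

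$$\omega=\frac{(q\gamma)^{q/2}}{q\,\mathrm B(q/2,1/2)}$$

and $\mathrm B$ is Euler's beta function. With $\theta=\omega r^\nu t$, these closed orbits are

$$x=\omega^{-1}r^qX(\theta),\qquad v=rV(\theta), \tag{3}$$

where $X'=V$, $X(0)=0$ and $V(0)=1$. The function $X$ is odd and $V$ is even. Both are $C^2$ and change sign under $\theta\to\theta+1$. The zeros of $X$ are the integers, and those of $V$ are the half-integers.

The definition of $r$ reads $V^2-qXV'=1$. Hence (3) defines $C^2$ coordinates away from the origin, with

$$\partial_v=V\partial_r-qr^{-1}X\partial_\theta .$$

We follow $\theta$ continuously as a real number. The generator of the full system is

$$\mathcal L=\omega r^\nu\partial_\theta+r^{m-1}\left(f\,r\partial_r-g\,\partial_\theta\right)+\tfrac12\epsilon^2\partial_v^2, \tag{4}$$

where $f=|V|^{m+1}$ and $g=qXV|V|^{m-1}$. Both are $C^1$ and have period 1. The function $f$ is even and $g$ is odd. Integration along a closed orbit gives

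$$\kappa\equiv\int_0^1f\,d\theta=\frac{\mathrm B(q/2,1+m/2)}{\mathrm B(q/2,1/2)} .$$

Two local parameters control the motion. The ratio of feedback to reversal is $z=r^\alpha/\omega$, and the ratio of noise to feedback is $\eta=\epsilon r^{-p/2}$. For $\alpha\ne0$ and $\beta\ne0$, define

$$u=\int_0^\theta\Big(\frac f\kappa-1\Big),\qquad h=\int_0^\theta g,\qquad w_\beta=\int_0^\theta\big[(\beta-\alpha)fu+gu'\big].$$

The function $u$ is odd and periodic. The other two integrands are therefore odd and periodic, so $h$ and $w_\beta$ are periodic too. All our estimates come from the $C^2$ functions

$$G_\beta=r^{-\beta}\Big[\frac1{\beta\kappa}+zu+z^2w_\beta\Big],\qquad U=G_{m-1},\qquad \Psi=\theta+zh+\omega G_\alpha. \tag{5}$$

Since $\omega r^\nu=r^{m-1}/z$, the first-order part of (4) maps $G_\beta$ to

$$r^{m-1-\beta}\Big\{u'-\frac f\kappa+z\big[w_\beta'+(\alpha-\beta)fu-gu'\big]+O(z^2)\Big\}.$$

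Here $u'-f/\kappa=-1$ and the square bracket vanishes. The same operator maps $\theta+zh$ to $\omega r^\nu+O(r^{m-1}z)$. For $z\le1$ we thus have

$$\mathcal LG_\beta=-r^{m-1-\beta}\big[1+O(z^2+\eta^2)\big],\qquad \partial_vG_\beta=-\frac{V+O(z)}{\kappa\,r^{\beta+1}}, \tag{6}$$

$$\mathcal L\Psi=r^{m-1}\,O(z+\eta^2/z),\qquad \partial_v\Psi=-\omega\,\frac{V+O(z)}{\kappa\,r^{\alpha+1}}. \tag{7}$$

So $U$ approximates the remaining time, and $\Psi$ is almost conserved.

Consider an annulus of outer radius $\rho$ in which $z$ and $\eta$ are small enough. Let $\tau$ be the exit time of a path started in it at radius $r_0$. In this annulus $\beta G_\beta\asymp r^{-\beta}$, so Dynkin's formula and (6) give

$$\mathbb E\int_0^\tau r^{m-1-\beta}dt\le\begin{cases}Cr_0^{-\beta},&\beta>0,\\[2pt] C\rho^{-\beta},&\beta<0.\end{cases} \tag{8}$$

The constant $C$ and the required smallness depend only on $n,m,\gamma,\beta$. If $\alpha,\beta>0$, then $z\le Cr^{\min(\alpha,\beta/2)}$, and therefore

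$$\mathbb E\int_0^\tau z\,r^{m-1-\beta}dt=o(r_0^{-\beta})\qquad(r_0\to0). \tag{9}$$

In particular, $\beta=\nu$ gives $\mathbb E\int_0^\tau z^2dt=o(r_0^{-\nu})$.

**Analysis for $\alpha>0$ without noise:** We say that a path ends upward if $t_c<\infty$, $v\to+\infty$ and $|x|/|v|^q\to0$. Ending downward is defined symmetrically. In both cases $\theta$ tends to an integer $N$, which is even for an upward end and odd for a downward one. By symmetry we may take the initial angle $\theta_0$ in $[-\frac12,\frac12)$. Then $N$ is the net number of turns, that is, of sign changes of $v$. Without noise, $\theta$ crosses every half-integer in the positive sense, so the net count is the actual count. We call $B^\pm$ the two noiseless basins.

We first show that the final stage is stable, including under noise. Suppose that $|\epsilon W|\le1$ over the times considered, and put $\tilde v=v-\epsilon W$. In the region $\tilde v\ge v_*$, $|x|\le\tilde v^q$, we have $|x|^n\le\tilde v^{m-\alpha}$. For large $v_*$ this gives

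$$\frac{d\tilde v}{dt}\ge\frac12\tilde v^m,\qquad 0<\frac{dx}{d\tilde v}\le4\tilde v^{1-m}=4\tilde v^{q-1-\alpha}. \tag{10}$$

A path cannot leave this region. It ends upward, without further turns, within a time $O(v_*^{1-m})$. If $m>2$, $x$ moves by only $O(v_*^{2-m})$ and has a finite limit $x_c$.

Every trajectory of $B^+$ enters the interior of this region, however large $v_*$ is. Up to that time Gronwall's inequality applies. It follows that $B^\pm$ are open, and that

$$(N,t_c,x_c)\ \text{ is continuous in (initial point, path }\epsilon W)\ \text{ at every point of } B^\pm\times\{0\}. \tag{11}$$

Statements about $x_c$ always assume $m>2$.

We use one result of Souplet [4]. For $\alpha>0$, every nonzero noiseless solution blows up with $|v|\asymp(t_c-t)^{-1/(m-1)}$, apart from one exceptional solution, unique up to sign and time translation. This is stated for $\gamma=1$, to which we can reduce by a rescaling that preserves $z$ and $\theta$. Since $2-m<q$, integrating this rate gives $|x|=o(|v|^q)$. All non-exceptional trajectories therefore lie in $B^+\cup B^-$.

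*The counting rule is as follows. There is a continuous function $\Phi(r,\theta)$, exactly conserved by the noiseless flow, which labels the trajectories in the $(r,\theta)$ half-plane one-to-one. The two basin boundaries are the set where $\Phi$ is an integer. Elsewhere*

$$N=\lfloor\Phi\rfloor . \tag{12}$$

*As $r\to0$, uniformly in $\theta$,*

$$\Phi=Kr^{-\alpha}+\theta+u(\theta)+c_0+O(r^\alpha),\qquad K=\frac\omega{\alpha\kappa}, \tag{13}$$

*where $c_0$ depends only on $n$ and $m$. If $\Phi$ stays away from the integers, then*

$$t_c=\frac{r_0^{1-m}}{(m-1)\kappa}+\frac{u(\theta_0)+o(1)}{\omega r_0^\nu}. \tag{14}$$

The errors are a vanishing fraction of one turn in (13), and of the duration of the first turn in (14). No term in $\ln r$ appears in (13), because $h$ and $w_\alpha$ are periodic. The constant $c_0$ is fixed by the exceptional solution, and we have no closed form for it.

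To prove the rule, note that $dr/dt=r^mf$ vanishes only on the axis $v=0$, which contains no nonzero trajectory. By LaSalle's principle, $r\to0$ as $t\to-\infty$. By (7) and (8) with $\beta=-\alpha$, $\Psi$ has a limit $\Psi_-$ in backward time, and $\Psi-\Psi_-=O(r^\alpha)$. The convergence is locally uniform. Thus $\Psi_-$ is continuous and conserved, and it increases by 1 under $\theta\to\theta+1$.

Near the origin $\theta$ is increasing, and $Z=1/z$ obeys

$$\frac{dZ}{d\theta}=-\frac{\alpha f}{1-g/Z}. \tag{15}$$

Hence $\theta\to-\infty$ in backward time, with $Z\asymp|\theta|$. For two trajectories, the difference of their values of $\Psi_-$ is the limit of $(Z_1-Z_2)(\theta)/(\alpha\kappa)$. The $Z$-derivative of the right side of (15) is $O(Z^{-2})$, which is integrable in $\theta$. The limit is therefore comparable, from above and below, to $Z_1-Z_2$ at a fixed angle. So $\Psi_-$ is a one-to-one label of the trajectories, locally bi-Lipschitz on transversals.

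Put $\Phi=\Psi_-+c_0$, with $c_0$ chosen so that the exceptional trajectories have integer labels. By (11), $N$ is constant for $0<\Phi<1$. Both $N$ and $\Phi$ increase by 1 under $\theta\to\theta+1$, so an integer shift of $c_0$ gives (12). Equation (13) follows from (5).

For (14), integrate (6) for $U$ up to a small fixed radius. By (9), the elapsed time is the initial value of $U$ plus $o(r_0^{-\nu})$. The remaining time is bounded, by (11) and compactness. This completes the proof.

For a start from rest at amplitude $A$, we have $r_0=\sqrt{q\gamma}\,A^{1/q}$ and $u(\theta_0)=0$. By (4) and (15), the first turn lasts $[1+O(z)]/(\omega r_0^\nu)$ and increases the amplitude by $q\kappa zA[1+O(z)]$. Together with (12)–(14), this proves the four scaling laws of [2] and supplies their prefactors. In the notation of [2], the exponents are

$$a=\alpha/q,\qquad b=(m-1)/q,\qquad c=1+a,\qquad d=\nu/q. \tag{16}$$

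For $m>2$ we shall also need the final value $x_c=\chi(\Phi)$ near a basin boundary. *As $\Delta=\operatorname{dist}(\Phi,\mathbb Z)\to0$,*

$$\ln\frac1\Delta\sim\frac m\mu\,\gamma^{1-2/m}\,|\chi(\Phi)|^\mu,\qquad \mu=1+n\Big(1-\frac2m\Big). \tag{17}$$

To see this, put $\bar v(x)=(\gamma x^n)^{1/m}$ and $Y=v/\bar v$ for $x,v>0$. Then

$$\frac{dY}{dx}=\bar v^{\,m-2}\,\frac{Y^m-1}Y-\frac{nY}{mx}.$$

Fix a small $\delta>0$. For large $x$, both edges of the strip $|Y-1|\le\delta$ are crossed strictly outward. Inside the strip, the distance between two solutions grows at the logarithmic rate $[m+O(\delta)]\bar v^{m-2}$. Exactly one solution therefore stays in the strip, and it has $Y\to1$ because $\delta$ is arbitrary. On it $x$ is unbounded, so it is exceptional.

By the bi-Lipschitz property, a neighbor at label distance $\Delta$ leaves the strip at a point $x_e$ with

$$[m+O(\delta)]\int^{x_e}\bar v^{\,m-2}dx=\ln(1/\Delta)+O(1).$$

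After that, as long as $x\ge x_e/2$, $dv/dt$ has a fixed sign and a modulus at least $C_\delta^{-1}[|v|^m+\bar v(x_e)^m]$. The further displacement of $x$ is at most

$$C_\delta\int_{\mathbb R}\frac{|v|\,dv}{|v|^m+\bar v(x_e)^m}=O\big(\bar v(x_e)^{2-m}\big)\to0.$$

Thus $|\chi|=x_e+o(1)$, and letting $\delta\to0$ gives (17).

**Analysis for $\alpha>0$ with small noise:** Let $\epsilon\to0^+$ and $r_0\to0$ along any sequence, with arbitrary initial angles. A subscript 0 denotes an initial value. Define

$$s=\frac{\omega\,\epsilon\,r_0^{-\alpha-p/2}}{\sqrt{\kappa^3D\,(2\alpha+p)}},\qquad s_t=\frac{\epsilon\,r_0^{-(3m-1)/2}}{\sqrt{\kappa^3D\,(3m-1)}}, \tag{18}$$

with $s=\infty$ for a start at the origin. We assume only that $s+\operatorname{dist}(\Phi_0,\mathbb Z)$ is bounded away from zero. *Then the path ends upward or downward with probability tending to 1, and the following four laws hold.*

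*(i) The direction obeys*

$$\mathbb P(\text{upward})=\frac12+\frac2\pi\sum_{k=1,3,5,\dots}\frac{\sin(\pi k\Phi_0)}k\,e^{-\pi^2k^2s^2/2}+o(1). \tag{19}$$

*(ii) Suppose that $\eta_0=\epsilon r_0^{-p/2}\to0$. If $s\to0$, then (12) and (14) hold in probability. If $s$ is bounded away from zero, then with probability tending to 1*

$$N=\lfloor\Phi_0+s\,\xi_1\rfloor,\qquad t_c=U_0+s_t\,\xi_2, \tag{20}$$

*where $(\xi_1,\xi_2)$ converges in law to a centered Gaussian pair with unit variances and correlation $\sqrt{1-\nu^2/(2m+\alpha)^2}$.*

*(iii) Suppose that $r_0\epsilon^{-2/p}\to R_0\in[0,\infty)$. Then $\epsilon^{2(m-1)/(m+1)}t_c$ converges in law to the explosion time $\zeta$ of*

$$dQ=(1+2\kappa Q^{p/2})\,dt+2\sqrt{Q/D}\,dW,\qquad Q(0)=R_0^2. \tag{21}$$

*For $R_0=0$,*

$$\mathbb E\zeta=\frac{2D}{p^2}\Big(\frac p{2D\kappa}\Big)^{2/p}\,\Gamma\Big(\frac2p\Big)\,\mathrm B\Big(\frac Dp,1-\frac2p\Big). \tag{22}$$

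*(iv) Suppose that $s\to\infty$, in (ii) or (iii). Then the direction and $x_c$ converge in law to those of a noiseless trajectory whose label is uniform on $(0,2)$. The convergence is joint with that in (ii) or (iii), and the label is independent of the limits found there. For $m>2$, the limiting law of $x_c$ has the tail*

$$-\ln\mathbb P(|x_c|>y)\sim\frac m\mu\,\gamma^{1-2/m}\,y^\mu\qquad(y\to\infty). \tag{23}$$

The process $\sqrt Q$ is the radius of a Brownian particle in a repulsive power-law potential. Its blow-up time was studied by Krapivsky and Meerson [10]. Here it arises from the oscillator, in the non-integer dimension $D=(n+3)/(n+1)$. We derive the four laws in five steps.

*Step 1: reduction to the spiral.* For small fixed $\rho$, the set $\{r=\rho,\ \operatorname{dist}(\Phi,\mathbb Z)\ge\rho\}$ is a compact subset of $B^+\cup B^-$. By (11), there are $T(\rho)$ and $\epsilon(\rho)$ such that, for $\epsilon\le\epsilon(\rho)$, a path started in this set satisfies

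$$N=\lfloor\Phi\rfloor,\qquad t_c\le T(\rho),\qquad |x_c-\chi(\Phi)|\le\rho$$

with probability at least $1-\rho$. We let $\rho\to0$ so slowly along the sequence that $\epsilon\le\epsilon(\rho)$ and $T(\rho)+1/\rho\le|\ln(\epsilon+r_0)|$.

Let $\tau$ be the first time at which $r=\rho$. It is finite because $\mathcal Lr^2=2|v|^p+\epsilon^2\ge\epsilon^2$. It is enough to find the limit law of $\tau$ and of the label $\Phi_\tau$ at that time, and to check that $\Phi_\tau$ does not concentrate near the integers.

*Step 2: no return.* Assume that $\eta_0$ is small, and stop the path also if $r$ falls to $r_0/2$. Then (8) and (9) apply. For $\beta>0$, the martingale part of $G_\beta$ has variance at most

$$C\epsilon^2\,\mathbb E\int r^{-2\beta-2}dt\le C\eta_0^2\,r_0^{-2\beta}. \tag{24}$$

The drift of $G_\beta$ is negative, while reaching $r_0/2$ would increase $G_\beta$ by at least $C^{-1}r_0^{-\beta}$. By Chebyshev's inequality, this has probability $O(\eta_0^2)$.

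*Step 3: Gaussian fluctuations.* Let $\eta_0\to0$. The identity $V^2-qXV'=1$ gives $q(XV)'=DV^2-1$. Hence

$$\mathcal L\Big[\frac{G_\beta-qzr^{-\beta}XV}D\Big]=-r^{m-1-\beta}\big[V^2+O(z+\eta^2)\big].$$

Apply Itô's formula for $\beta>0$. The error terms are $o(r_0^{-\beta})$ in probability by (8) and (9). So is the martingale, as in (24). So is the value at $r=\rho$, because $r_0/\rho\to0$. Therefore

$$r_0^\beta\int_0^\tau r^{m-1-\beta}V^2\,dt\to\frac1{\beta\kappa D}\quad\text{in probability}. \tag{25}$$

Let $M_1$ and $M_2$ be the martingale parts of $\Psi$ and $U$ at time $\tau$. By (6), (7) and (9), their quadratic variations and covariation follow from (25) with $\beta=2\alpha+p$, $3m-1$ and $2m+\alpha$, respectively. The quadratic variations of $M_1/s$ and $M_2/s_t$ tend to 1, and their covariation tends to

$$\frac{\sqrt{(2\alpha+p)(3m-1)}}{2m+\alpha}=\sqrt{1-\frac{\nu^2}{(2m+\alpha)^2}} .$$

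Each linear combination is a Brownian motion evaluated at its quadratic variation [13]. The pair therefore converges to the stated Gaussian law.

Finally, (6)–(9) bound the drifts. In probability,

$$\Phi_\tau=\Phi_0+M_1+O(\rho^\alpha+\eta_0s),\qquad \tau=U_0+M_2+O(\eta_0s_t)+o(r_0^{-\nu}).$$

Since $s_t\asymp s\,r_0^{-\nu}$, Step 1 now proves (ii) for bounded $s$. It also proves (i) for bounded $s$, because the series (19) is the probability that a Gaussian variable of mean $\Phi_0$ and variance $s^2$ has an even integer part.

*Step 4: the noise-dominated core.* In case (iii), put $R=r\epsilon^{-2/p}$ and measure time in units of $\epsilon^{-2(m-1)/p}$. The generator becomes $\Lambda R^\nu\partial_\theta+\mathcal L_1$, where $\Lambda=\omega\epsilon^{-2\alpha/p}\to\infty$ and $\mathcal L_1$ does not depend on $\epsilon$. The equation

$$d(R^2)=(1+2R^pf)\,dt+2RV\,dW$$

holds everywhere, including at the origin. Cut off the feedback smoothly beyond a fixed level $R=\ell>R_0$. This does not change the time needed to reach $\ell$. The drift is now bounded and the noise coefficient is at most $2R$, so the processes $R^2$ are tight.

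Let $\varphi$ be $f-\kappa$ or $V^2-1/D$. Each has a periodic primitive $\tilde\varphi$. For smooth $k$ with compact support in $(0,\infty)$, Itô's formula for $\Lambda^{-1}R^{-\nu}k(R)\tilde\varphi(\theta)$ gives

$$\int_0^tk(R)\,\varphi(\theta)\,dt'\to0$$

in probability, locally uniformly in $t$. By uniform approximation and tightness, this extends to every continuous $k$ with $k(0)=0$. That class includes the cut-off $R^p$ in the drift and the factor $R^2$ in the quadratic variation.

Every limit of $R^2$ therefore solves the cut-off version of (21), whose law is unique by the Yamada–Watanabe theorem [13]. This diffusion is nondegenerate at level $\ell$, so the hitting time of $\ell$ converges in law.

At level $\ell$ we have $\eta=\ell^{-p/2}$. By Step 2 and (8), the path then reaches $r=\rho$ in a rescaled time of mean $O(\ell^{1-m})$, apart from an event of probability $O(\ell^{-p})$. Letting $\ell\to\infty$ shows that the rescaled $\tau$ converges in law to $\zeta$.

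Solving the backward equation for the mean hitting time of $\ell$, and letting $\ell\to\infty$, gives

$$\mathbb E\zeta=2D\int_{R_0}^\infty dR\int_0^R\Big(\frac yR\Big)^{D-1}e^{-2D\kappa(R^p-y^p)/p}\,dy .$$

For $R_0=0$, put $y=wR$ and integrate first over $R$. This gives (22) and shows that $\zeta$ is finite.

*Step 5: uniformity and independence.* Let $s\to\infty$. Fix $S>0$, and let $r_1$ be the initial radius for which (18) would give $s=S$. It is proportional to a positive power of $\epsilon$. Hence $r_0\ll r_1\ll\rho$, and also $\eta(r_1)\to0$. Let $\tau_1$ be the hitting time of $r_1$.

Step 3 holds along every sequence of initial angles, so it holds uniformly in the angle. By the strong Markov property, for every integer $k\ne0$,

$$\big|\mathbb E\big[e^{i\pi k\Phi_\tau}\,\big|\,\mathcal F_{\tau_1}\big]\big|\le e^{-\pi^2k^2S^2/2}+o(1).$$

Let $\Xi$ denote $(M_1/s,M_2/s_t)$ in case (ii), and the rescaled $\tau$ in case (iii). The estimates of Steps 2 and 3, started from $r_1$, show that the part of $\Xi$ accumulated after $\tau_1$ tends to zero in probability. For any bounded uniformly continuous $\phi$, it follows that

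$$\limsup\big|\mathbb E\big[\phi(\Xi)\,e^{i\pi k\Phi_\tau}\big]\big|\le\|\phi\|_\infty\,e^{-\pi^2k^2S^2/2}.$$

Since $S$ is arbitrary, $\Phi_\tau$ modulo 2 becomes uniform and independent of $\Xi$. Step 1 now completes (ii)–(iv), and (23) follows from (17). Every sequence has a subsequence covered by one of these cases, which completes (i).

The two thresholds can now be read off. For a start from rest at amplitude $A$,

$$s\asymp1\iff\epsilon\asymp A^{\,a+(n+1)(m+1)/4},\qquad \eta_0\asymp1\iff\epsilon\asymp A^{(n+1)(m+1)/4}.$$

Well below the first threshold, the direction and the exact number of turns are predictable. Between the two, the direction is a fair coin, although $t_c$ is still predictable with vanishing relative error. From the second threshold on, $t_c$ has fluctuations as large as itself. For the example $(n,m)=(3,2.5)$ of [2], the thresholds are $A^{11/2}$ and $A^{7/2}$, and the lifetime of the equilibrium scales as $\epsilon^{-6/7}$.

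**Analysis for $\alpha\le0$ with noise of any strength:** Fix $\epsilon\ge0$ and any initial point, other than the origin if $\epsilon=0$. Put

$$\hat r=[(m-1)\kappa(t_c-t)]^{-1/(m-1)}.$$

*If $\alpha<0$, then almost surely $t_c<\infty$ and, as $t\to t_c$,*

$$x(t)=\omega^{-1}\hat r^{\,q}\Big[X\big(\psi+|K|\,\hat r^{\,|\alpha|}\big)+o(1)\Big] \tag{26}$$

*for a finite random constant $\psi$. If $\alpha=0$ and $\gamma>m^n/(n+1)^{n+1}$, the same holds with*

$$x(t)=(t_c-t)^{-2/(n-1)}\Big[\Pi\big(\ln(t_c-t)+\psi\big)+o(1)\Big]. \tag{27}$$

*Here $\Pi$ is a nonzero, continuous, nonrandom function with*

$$\Pi(y+\ln\lambda)=-\Pi(y),\qquad \ln\lambda=(m-1)\int_0^1\frac{f\,d\theta}{\omega-g}.$$

We first replace (5) when $\alpha=0$. In that case

$$\Big(\frac{|g|}\omega\Big)^{n+1}=\frac{q^n(1-V^2)|V|^{2n}}\gamma\le\frac{m^n}{\gamma(n+1)^{n+1}}<1,$$

so we may define

$$F=\int_0^\theta\frac f{\omega-g},\qquad I_\beta=\int_\theta^\infty\frac{e^{-\beta F}}{\omega-g},\qquad \Psi=F-\ln r,\qquad G_\beta=e^{\beta\Psi}I_\beta$$

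for $\beta>0$, and again $U=G_{m-1}$. The product $r^\beta G_\beta$ is a positive periodic $C^2$ function of $\theta$. From (4),

$$\mathcal LG_\beta=-r^{m-1-\beta}[1+O(\eta^2)],\qquad \mathcal L\Psi=O(r^{-2}),\qquad \partial_v\Psi=O(r^{-1}).$$

In both cases, (8) holds for $\beta>0$ in a region $r>r_*$ with $r_*$ large, uniformly in the outer radius. Every large radius is reached almost surely. This follows from $\mathcal Lr^2\ge\epsilon^2$ if $\epsilon>0$, and from LaSalle's principle if $\epsilon=0$.

Starting from a radius $r_0>r_*$, $U$ is a positive supermartingale until $r$ returns to $r_*$. Such a return has probability at most $C(r_*/r_0)^{m-1}$. By (8), the time until return or explosion has finite mean. Letting $r_0\to\infty$, we find that almost surely

$$t_c<\infty,\qquad r\to\infty,\qquad \int^{t_c}r^{m-1-\beta}dt<\infty\quad(\beta>0).$$

The drift and quadratic variation of $\Psi$ are bounded by such integrals, with $\beta=p+\alpha$, $\beta=p+2\alpha$ and, if $\alpha<0$, $\beta=|\alpha|$. These exponents are positive because $\alpha>-1$ and $p>2$. Hence $\Psi$ has a finite limit $\Psi_c$.

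It remains to relate $U$ to $\sigma=t_c-t$. Let $\underline r$ be the minimum of $r$ on $[t,t_c)$. The martingale part of $U$ has quadratic variation $O(\sigma\underline r^{-2m})$ on this interval. Itô's formula and the Hölder continuity of Brownian motion give, almost surely and for any small $\delta>0$,

$$U(t)=\sigma\big[1+O(\underline r^{2\alpha})+O(\underline r^{-p})\big]+O\big((\sigma\underline r^{-2m})^{1/2-\delta}\big), \tag{28}$$

where the term $O(\underline r^{2\alpha})$ is absent if $\alpha=0$.

Apply (28) at the instant where the minimum is attained. For $2m\delta<1$ the last term is $o(\underline r^{1-m})$. Thus $\underline r^{1-m}\le C\sigma$, that is, $\underline r\ge\hat r/C$. We insert this bound into (28). Since $(\sigma\hat r^{-2m})^{1/2}\asymp\sigma\hat r^{-p/2}$ and $p/2>|\alpha|$, a small enough $\delta$ gives

$$U=(t_c-t)\big[1+o(\hat r^{\,\alpha})\big]. \tag{29}$$

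For $\alpha<0$, (5) and (29) give $r\sim\hat r$ and

$$\hat r^{1-m}=r^{1-m}\big[1+(m-1)\kappa zu+o(z)\big].$$

Raising this to the power $\alpha/(m-1)$ yields $K\hat r^{-\alpha}=Kr^{-\alpha}+u+o(1)$. Since $\Psi=\theta+u+Kr^{-\alpha}+o(1)$, we get $\theta=\Psi_c-K\hat r^{-\alpha}+o(1)$. As $K<0$, this is (26).

For $\alpha=0$, (29) gives

$$\ln I_{m-1}(\theta)=\ln(t_c-t)-(m-1)\Psi_c+o(1).$$

The left side is strictly decreasing in $\theta$, and it drops by $\ln\lambda$ when $\theta$ increases by 1. The product $xU^{2/(n-1)}$ depends only on $\theta$ and changes sign under the same shift. Writing this product as $\Pi(\ln I_{m-1}(\theta))$ proves (27).

Sornette and Ide recovered log-periodicity in the limit $d/b\to1$, reached as $n\to\infty$ and $m\to2$. By (16), $d/b=\nu/(m-1)$, so this limit is the end point of the line $\alpha=0$. Above that line, their generalized log-periodic oscillations stop after the number of turns given by (12) or (20). Below it, and on it for the values of $\gamma$ in (27), the oscillations continue up to $t_c$. Noise then affects their leading asymptotic form only through the two constants $t_c$ and $\psi$.
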